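# Condensed sets embed in fpqc sheaves: a proof by taking images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gregoric proved that Stone duality extends to a fully faithful, left exact left adjoint from condensed sets to fpqc sheaves over any field $k$. We give a short proof. It rests on one observation: a map from an affine $k$-scheme to $\operatorname{Spec}C(S,k)$ is faithfully flat onto its image, which is a closed subset of the profinite set $S$. The same argument shows that the essential image is closed under subsheaves and quotients, and proves the light version over every field.

## 1. The theorem

Fix a field $k$. For a profinite set $S$, let $C(S,k)$ be the algebra of locally constant functions $S\to k$, and put
$$uS=\operatorname{Spec}C(S,k).$$
Write $\mathrm{Cond}$ for the category of condensed sets and $\mathrm{Shv}$ for the category of fpqc sheaves over $k$.

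**Theorem** (Gregoric [G, Theorem C = Theorem 2.6]). *The functor $u$ extends to the left adjoint of an adjunction*
$$f^*:\mathrm{Cond}\rightleftarrows\mathrm{Shv}:f_*,\qquad (f_*F)(S)=F(uS).$$
*The functor $f^*$ preserves finite limits and is fully faithful.*

The case $k=\mathbf F_2$ is Theorem A of [G].

### Previous work

Full faithfulness of $u$ itself is Stone duality for $k=\mathbf F_2$. The version for general $k$ is due to Antieau [A, Lemma 3.5]. Lahoti and Manam [LM] partially generalize the theorem to other base rings, for compactly generated Hausdorff spaces.

The only proof I know for arbitrary condensed sets is Gregoric's. It has four stages.

1. It develops the category of Stone $k$-algebras, showing that they are weakly étale, absolutely flat and closed under quotients.
2. It constructs the *pearl* $A^\circ$ of a $k$-algebra $A$ as a right adjoint. It shows that $A^\circ\to A$ is injective and that pearls preserve faithfully flat maps.
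3. Pearls do not commute with tensor products. As a substitute, it proves that $B^\circ\otimes_AB^\circ\to(B\otimes_AB)^\circ$ is faithfully flat for every faithfully flat algebra $B$ over a Stone algebra $A$.
4. It shows that $A\mapsto X(A^\circ)$ is a separated presheaf, and computes its sheafification on Stone algebras by the plus construction.

### What is new

The contribution is the proof of full faithfulness in §4. We never compute $f^*X$. Instead, we lift a section of it over an fpqc cover, and then replace that cover by its image in a product of two profinite sets. This shows that the unit of the adjunction is locally surjective. The same statement, applied to an equalizer, shows that the unit is injective.

Stages 2–4 disappear. The proof uses no pearl or space of connected components, no descent data, and no formula for sheafification. Stage 1 shrinks to the elementary lemma of §3, which we prove from scratch. Two strengthenings of the results of [G] follow in §6.

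The facts in the lemma are known. Versions of them occur in [G, §1], and the functor of points in part (b) is the one used in [S2, Exercise 1.7]. Passing to an image in a product adapts the familiar topos-theoretic device of recovering a map from its graph. See [J, A4.6] and [C] for the related theory of hyperconnected morphisms, which we do not use.

## 2. Conventions

We use the same definitions as [G, §2.1]. Let $\kappa>|k|$ be an uncountable strong limit cardinal. "$\kappa$-small" means of cardinality less than $\kappa$.

- $\mathrm{Cond}_\kappa$ is the category of sheaves on $\kappa$-small profinite sets. The covers are the finite jointly surjective families.
- $\mathrm{Shv}_\kappa$ is the category of sheaves on spectra of $\kappa$-small $k$-algebras. The covers are the finite jointly surjective families of flat maps.

Both sites are essentially small, have finite limits, and are subcanonical. We identify their objects with the sheaves they represent. Finite disjoint unions in either site are coproducts of sheaves.

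The categories $\mathrm{Cond}$ and $\mathrm{Shv}$ are the unions of these categories over strongly inaccessible $\kappa$. The transition functors are left Kan extensions, which are fully faithful and preserve finite limits and colimits. These are the foundations of [S1, Proposition 2.9] and [HP]. They are needed only to pass to the union in §5.

We use two textbook facts about sheaves on essentially small subcanonical sites.

**(F1)** Every sheaf is the colimit of the representable sheaves mapping to it. A family of maps of sheaves is jointly epimorphic if and only if every section of the target lifts locally through members of the family. In particular, a one-element cover is an epimorphism. A map that is both a monomorphism and an epimorphism is an isomorphism. See [MM, Chapters III and IV].

**(F2)** Let $u$ be a functor between such sites with finite limits, and suppose that it preserves finite limits and covers. Then $f_*F=F\circ u$ defines a functor on sheaves, and it has a left adjoint $f^*$ that preserves finite limits [MM, Theorem VII.10.2].

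In (F2), Yoneda's lemma identifies $f^*$ with $u$ on representables. The unit $\eta_X:X\to f_*f^*X$ then sends a section $x:S\to X$ to the section $f^*x:uS\to f^*X$.

## 3. The scheme of a profinite set

**Lemma.** *Let $S$ be a profinite set and $V$ an affine $k$-scheme, with underlying space $|V|$.*

*(a) The scheme $uS$ is naturally the space $S$ equipped with the constant sheaf $k$.*

*(b) The $k$-morphisms $V\to uS$ correspond bijectively to the continuous maps $|V|\to S$. All of them are flat.*

*(c) Every $k$-morphism $V\to uS$ factors as $V\to uZ\to uS$, where $Z\subseteq S$ is closed and $V\to uZ$ is faithfully flat.*

*Proof.* (a) Every $g\in C(S,k)$ is a unit times the indicator function of the clopen set $U_g=\{g\neq0\}$. For $s\in S$, let $\mathfrak m_s$ be the maximal ideal of functions vanishing at $s$.

Let $\mathfrak p$ be a prime ideal. The clopen sets $U$ with $1_U\notin\mathfrak p$ are nonempty and closed under finite intersections. By compactness they have a common point $s$. If $g\notin\mathfrak p$, then $U_g$ is one of these sets, so $g(s)\neq0$. Thus $\mathfrak m_s\subseteq\mathfrak p$, and equality holds by maximality.

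Clopen sets separate points, so $s\mapsto\mathfrak m_s$ is a bijection. It matches the basic open sets $U_g$ and $D(g)$, and $C(S,k)[1/g]=C(U_g,k)$. This identifies both the topology and the structure sheaf.

(b) The inverse image of the constant sheaf $k$ under a continuous map $|V|\to S$ is the constant sheaf $k$. This sheaf has exactly one $k$-algebra map to $\mathcal O_V$. On stalks the map is $k\to\mathcal O_{V,v}$, which is local and flat because $k$ is a field.

(c) Let $Z$ be the image of $|V|\to S$. It is closed, because $|V|$ is quasi-compact and $S$ is Hausdorff. Apply (b) to the surjection $|V|\to Z$. ∎

## 4. Proof of the theorem for fixed $\kappa$

If $S$ is $\kappa$-small, then $|C(S,k)|\le |k|^{|S|}<\kappa$, so $u$ is a functor between the two sites. By (a), it is faithful. By (b), it preserves finite limits, since finite limits of profinite sets are computed in topological spaces. By (a) and (b), it preserves covers. Hence (F2) gives an adjunction
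$$f^*:\mathrm{Cond}_\kappa\rightleftarrows\mathrm{Shv}_\kappa:f_*$$
in which $f^*$ preserves finite limits.

Full faithfulness of $f^*$ is equivalent to $\eta_X$ being an isomorphism for every $X\in\mathrm{Cond}_\kappa$.

**Step 1: $\eta_X$ is an epimorphism.** By (F1), it suffices to prove the following.

> $(\ast)$ For every $a:uS\to f^*X$, there are a surjection $p:Z\to S$ of $\kappa$-small profinite sets and a map $z:Z\to X$ such that $a\circ u(p)=f^*z$.

Since $f^*$ preserves colimits, the maps $f^*x:uT\to f^*X$, for all sections $x:T\to X$, are jointly epimorphic. So $a$ lifts through them on the members of a finite fpqc cover of $uS$. Taking disjoint unions, we obtain a faithfully flat map $v$ of affine schemes, a section $x:T\to X$, and a commutative square
$$
\begin{array}{ccc}
V&\xrightarrow{\ \ w\ \ }&uT\\[2pt]
{\scriptstyle v}\big\downarrow\ \ &&\ \ \ \ \big\downarrow{\scriptstyle f^*x}\\[2pt]
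uS&\xrightarrow{\ \ a\ \ }&f^*X.
\end{array}
$$

Apply part (c) of the Lemma to
$$(v,w):V\longrightarrow uS\times uT=u(S\times T).$$
We get a closed subset $Z\subseteq S\times T$, with projections $p:Z\to S$ and $q:Z\to T$, and a faithfully flat map $c:V\to uZ$ such that $v=u(p)\circ c$ and $w=u(q)\circ c$. The map $p$ is surjective because $v$ is. The square now reads
$$a\circ u(p)\circ c=f^*(xq)\circ c.$$
Since $c$ is a cover, it is an epimorphism of sheaves and can be cancelled. This proves $(\ast)$ with $z=xq$.

**Step 2: $\eta_X$ is a monomorphism.** Let $x,y:S\to X$ be sections with $f^*x=f^*y$. Let $i:E\to S$ be their equalizer in $\mathrm{Cond}_\kappa$. Since $f^*$ preserves equalizers, $f^*i:f^*E\to uS$ is an isomorphism.

Apply $(\ast)$, with $E$ in place of $X$, to $a=(f^*i)^{-1}$. We get a surjection $p:Z\to S$ and a map $z:Z\to E$ with
$$u(p)=f^*i\circ f^*z=u(iz).$$
Here $iz:Z\to S$ is a map of profinite sets, by Yoneda's lemma. As $u$ is faithful, $p=iz$. Therefore $xp=yp$, and so $x=y$ because $p$ is a cover.

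By (F1), $\eta_X$ is an isomorphism. ∎

## 5. Removing the cardinal bound

It remains to pass to the union over $\kappa$. Write $f_\kappa^*$ for the functor of §4. By left Kan extension, regard $F\in\mathrm{Shv}_\kappa$ and $X\in\mathrm{Cond}_\kappa$ as functors on all affine $k$-schemes and on all profinite sets. Since maps factor through their images, these extensions are
$$F(\operatorname{Spec}A)=\varinjlim_{A'\subseteq A}F(\operatorname{Spec}A'),\qquad X(S)=\varinjlim_{S\twoheadrightarrow S'}X(S').$$
The colimits run over $\kappa$-small subalgebras and $\kappa$-small profinite quotients, respectively.

Let $A'\subseteq C(S,k)$ be a $\kappa$-small subalgebra, and let $S'$ be the image of $S$ in $\prod_{g\in A'}g(S)$. This is a product of fewer than $\kappa$ finite sets, so $S'$ is $\kappa$-small. Moreover $A'\subseteq C(S',k)$. The subalgebras $C(S',k)$ are therefore cofinal, and
$$F(uS)=\varinjlim_{S\twoheadrightarrow S'}F(uS').$$
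Thus $F\circ u$ belongs to $\mathrm{Cond}_\kappa$, and $f_*F=F\circ u$ defines a functor $\mathrm{Shv}\to\mathrm{Cond}$.

Let $X\in\mathrm{Cond}_\kappa$ and $G\in\mathrm{Shv}$, and write $|_\kappa$ for restriction to the $\kappa$-small sites. The universal property of left Kan extension and the adjunction of §4 give natural bijections
$$\operatorname{Hom}(f_\kappa^*X,G)=\operatorname{Hom}(f_\kappa^*X,G|_\kappa)=\operatorname{Hom}(X,(f_*G)|_\kappa)=\operatorname{Hom}(X,f_*G).$$
So $f_*$ has a left adjoint $f^*$ that restricts to $f_\kappa^*$ for each $\kappa$. Every finite diagram of condensed sets lies in a single $\mathrm{Cond}_\kappa$. Hence $f^*$ is fully faithful and preserves finite limits, by §4. This completes the proof of the theorem. ∎

The right adjoint $f_*$ is the one in [G]. By uniqueness of adjoints, $f^*$ is Gregoric's pétra space functor.

## 6. Two further consequences

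Neither result in this section is needed above. Gregoric shows that open subsheaves of $f^*X$ come from condensed sets when $X$ is quasi-separated, and that closed ones do when $k$ is also finite [G, §§3.3, 3.5]. In fact every subsheaf does, with no hypothesis on $X$ or $k$.

**Proposition 1.** *The essential image of $f^*$ is closed under subsheaves and quotients. It therefore consists exactly of the quotients of coproducts of schemes of the form $uS$.*

*Proof.* We may work at a single level $\kappa$. Let $F\subseteq f^*X$. We show that the counit $\varepsilon:f^*f_*F\to F$ is an isomorphism.

Its composite with $F\to f^*X$ is the map $f^*f_*F\to f^*f_*f^*X\cong f^*X$. This is a monomorphism because $f^*f_*$ preserves finite limits. So $\varepsilon$ is a monomorphism.

Now take a section $V\to F$. After replacing $V$ by a cover, the map $V\to f^*X$ factors through some $uT$, as in Step 1. By part (c) of the Lemma, we may shrink $T$ so that $V\to uT$ is an epimorphism. Then $uT\to f^*X$ has the same image as $V\to f^*X$, so it lands in $F$. By adjunction, every map $uT=f^*T\to F$ factors through $\varepsilon$. Thus every section of $F$ lifts locally through $\varepsilon$, and $\varepsilon$ is an isomorphism by (F1).

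A quotient of $f^*X$ is the coequalizer of its kernel pair, which is a subsheaf of $f^*(X\times X)$. By the first part and full faithfulness, this pair comes from $\mathrm{Cond}_\kappa$. So does its coequalizer, since $f^*$ preserves colimits.

The last assertion follows because every condensed set is a quotient of a coproduct of profinite sets. ∎

A profinite set is *light* if it has countably many clopen subsets. Light condensed sets are the sheaves on light profinite sets. The next result is proved for finite $k$ in [G, §4.1].

**Proposition 2.** *For every field $k$, the functor $u$ extends to a fully faithful, finite-limit-preserving left adjoint from light condensed sets to fpqc sheaves on countably generated $k$-algebras.*

*Proof.* Light profinite sets are closed under finite products, finite disjoint unions and closed subsets. Spectra of countably generated $k$-algebras are closed under finite limits and finite disjoint unions. They include $uS$ for light $S$, since $C(S,k)$ is spanned by indicator functions. Both sites are essentially small. These are the only properties of the size bounds used in §4, so that proof applies verbatim. ∎
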